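\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\begin{document}
\title{\bf Sharp Conditions for a Single Spreading Speed in a Periodic Reaction-Advection-Diffusion Competition Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We consider a Lotka-Volterra system with advection in $\R^N$, periodic in space and time, in which an invader excludes a resident. In a given direction, let $c_1$ be the speed at which the invader would advance alone, and $c_2$ the velocity of the rear edge of the resident alone. We first show that the invader always has a spreading speed $c^*$, and that $c^*$ is the minimal speed of periodic traveling waves if and only if $c_1>c_2$. In that case $c_2<c^*<c_1$ and the resident retreats at speed $c^*$. If $c_1\le c_2$, then $c^*=c_1$ and waves exist exactly for $c>c_2$, so there is no slowest wave. We then compute the retreat speed of the resident in this second case, where it may depend on the initial data. Finally, we find the spreading set of a localized invader and work out an example with constant coefficients.

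\section{Introduction}
The spread of one species in a periodic habitat is well understood. G\"artner and Freidlin \cite{GF} found the spreading speed for periodic Fisher-KPP equations. Weinberger \cite{W02} and Liang and Zhao \cite{LZ} proved that the spreading speed of a monotone monostable system is the minimal speed of periodic traveling waves, provided that no equilibrium lies between the invading and the invaded states.

Competition models lack this last property, because the empty state lies between the two semi-trivial states in the competitive order. The general theory \cite{WLL,LWL,FZ} then yields a slowest and a fastest speed, and one has to decide whether they agree. For the homogeneous model without advection, see Lewis, Li and Weinberger \cite{LLW}. Yu and Zhao \cite{YZ} treated the model with advection in a one-dimensional periodic habitat. Besides the hypotheses (H1)--(H3) of section 2, which express competitive exclusion, they imposed two conditions. The first, their (H4), reads $c_1>c_2$ in our notation and gives a minimal wave speed. The second, their (H5), is used to show that this is also the single spreading speed; for constant coefficients it says that the drift of the resident is at most $c_1$. Fang, Yu and Zhao \cite{FYZ} extended these results to time-periodic coefficients. Du, Li and Shen \cite{DLS} gave sufficient conditions for a single speed and a spreading set in $\R^N$, and Du, Li and Xin \cite{DLX} studied uniqueness and stability of the waves. To our knowledge, it has not been determined which additional conditions are necessary, or what happens without them.

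We answer both questions for the system
\begin{equation}\label{LV}
\begin{aligned}
u_t&=L_1u+u(b_1-a_{11}u-a_{12}v),\\
v_t&=L_2v+v(b_2-a_{21}u-a_{22}v),\qquad x\in\R^N,
\end{aligned}
\end{equation}
where $L_iz={\rm tr}(A_iD^2z)-g_i\cdot\nabla z$ and all coefficients are periodic in $(t,x)$. Here $u$ is the invader and $v$ the resident. We assume only (H1)--(H3). It turns out that (H5) can be dropped, and that (H4) is necessary and sufficient for the spreading speed to be the minimal wave speed. More precisely, Theorems \ref{waves}, \ref{spread} and \ref{retreat} give the following picture in every direction.
\begin{center}
\begin{tabular}{c|c|c|c}
 & speed of the invader & retreat speed of the resident & wave speeds\\ \hline
$c_1>c_2$ & $c^*\in(c_2,c_1)$ & $c^*$ & $[c^*,\infty)$\\
$c_1=c_2$ & $c_1$ & $c_1$ & $(c_2,\infty)$\\
$c_1<c_2$ & $c_1$ & any value in $[\hat c(0),c_2]$ & $(c_2,\infty)$
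\end{tabular}
\end{center}
In the last row the retreat speed is an explicit function $\hat c(\theta)$ of the rate $\theta$ at which the resident initially decays behind the front. All three cases occur with constant coefficients and $N=1$. The initial data may coincide with the invading state on a half-space, which is excluded in \cite[Theorem 3.2(i)]{YZ}.

Our existence proof is a continuous-time form of Weinberger's recursion and truncation method \cite{W82,W02}. We add to it a uniform lower bound for $u+v$ in frames moving faster than $c_2$, and a proof that no front has speed $c\le c_2$. In Theorem \ref{spread} we absorb errors by shifting a wave, an idea of Fife and McLeod \cite{FM}. The mechanism behind $\hat c(\theta)$ is the nonlocal pulling found by Holzer and Scheel \cite{HS} and by Girardin and Lam \cite{GL} for successive invasions of homogeneous media; see the survey \cite{LWY}. We do not obtain a formula for $c^*$ when $c_1>c_2$, nor do we address uniqueness of waves.

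Section 2 collects the facts about periodic solutions. In section 3 we find all wave speeds and the speed of the invader, and in section 4 the retreat speed of the resident. Section 5 deals with a localized invader, and section 6 with an example. Three comparison lemmas are proved in the Appendix.

\section{The periodic initial value problem}
We call a function periodic if it has period $1$ in $t$ and in each $x_j$. Other periods reduce to this case by a linear change of variables. The coefficients $A_i,g_i,b_i,a_{ij}$ are periodic and H\"older continuous, the matrices $A_i$ are symmetric and positive definite, and $a_{ij}>0$. For $\tau=(m,k)\in\Z\times\Z^N$ we write $w^\tau(t,x)=w(t+m,x+k)$. All limits are uniform in the variables left free. For example, ``$z\to0$ on $x\cdot e\le ct$'' means that $\sup_{x\cdot e\le ct}|z(t,x)|\to0$ as $t\to\infty$.

Let $h$ be periodic and H\"older continuous, and let $\zeta\in\R^N$. There is a unique number $\lambda=\lambda_i(h,\zeta)$ for which $z_t=L_iz+hz$ has a solution $e^{\lambda t+\zeta\cdot x}\psi(t,x)$ with $\psi$ positive and periodic. This principal eigenvalue is strictly increasing in $h$, and is smooth, convex and superlinear in $\zeta$ (see \cite{Hess,Nadin}). Given a unit vector $e$ and a speed $c$, we put $\xi=x\cdot e-ct$. The eigenfunction $\psi$ of $\lambda_i(h,\mu e)$ satisfies
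\begin{equation}\label{id}
(\partial_t-L_i-h)(e^{\mu\xi}\psi)=-(\lambda_i(h,\mu e)+c\mu)\,e^{\mu\xi}\psi .
\end{equation}
We use the following known result; see \cite{Hess} for (i), and \cite{W02}, applied to the period map, for (ii).

\begin{proposition}\label{KPP}
Let $h$ and $a>0$ be periodic and H\"older continuous, with $\lambda_i(h,0)>0$. Then $z_t=L_iz+z(h-az)$ has a unique positive periodic solution $z^*$. Every solution with $0\le z\le z^*$ has the following properties.
\begin{enumerate}
\item[(i)] If $\inf z(0,\cdot)>0$, then $z-z^*\to0$ as $t\to\infty$.
\item[(ii)] If $\liminf_{x\cdot e\to-\infty}z(0,x)>0$ and $c<\inf_{\mu>0}\lambda_i(h,-\mu e)/\mu$, then $z-z^*\to0$ on $x\cdot e\le ct$.
\end{enumerate}
\end{proposition}

The following hypotheses are in force throughout the paper.
\begin{enumerate}
\item[(H1)] $\lambda_i(b_i,0)>0$ for $i=1,2$.
\end{enumerate}
Thus \eqref{LV} has the periodic solutions $E_0=(0,0)$, $E_1=(p,0)$ and $E_2=(0,q)$, with $p,q>0$.
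\begin{enumerate}
\item[(H2)] $\lambda_1(b_1-a_{12}q,0)>0$.
\item[(H3)] System \eqref{LV} has no periodic solution with both components positive.
\end{enumerate}
We fix $\sigma>0$ with $3\sigma<\min\{\min p,\min q\}$.

For $w=(u,v)$ and $w'=(u',v')$, set $w\ominus w'=(u-u',v'-v)$, and write $w\preceq w'$ if $w\ominus w'\le0$. Inequalities for pairs are componentwise, and pairs carry the maximum norm. System \eqref{LV} preserves the order $\preceq$, to which the terms upper and lower solution refer. A \emph{solution} will always have continuous initial data and satisfy $E_2\preceq w\preceq E_1$, that is, $0\le u\le p$ and $0\le v\le q$. Parabolic estimates and the strong maximum principle give the following fact.
\begin{enumerate}
\item[(V)] Let $w_j$ be solutions defined for $t\ge t_j-T_j$, where $T_j\to\infty$. If a component of $w_j(t_j,x_j)$ tends to $0$, then this component tends to $0$ on $[t_j-S,t_j]\times B_S(x_j)$ for every $S>0$.
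\end{enumerate}
The next result is essentially in \cite{YZ,FYZ}. We include its short proof.

\begin{theorem}\label{attr}
For each $\delta>0$, the solutions with $u(t_0,\cdot)\ge\delta$ satisfy $w-E_1\to0$ as $t-t_0\to\infty$, uniformly in $w$ and $t_0$. Moreover,
$\kappa:=-\lambda_2(b_2-a_{21}p,0)\ge0$.
\end{theorem}
\begin{proof}
Let $\psi$ be the eigenfunction in (H2). For small $\eps$, the pair $(\eps\psi,q)$ is a periodic lower solution and lies below all the solutions in question. The solution $\tilde w$ starting from it at $t=0$ satisfies $\tilde w(t+1,\cdot)\succeq\tilde w(t,\cdot)$. Hence it converges to a periodic solution with positive first component, which is $E_1$ by (H3). Comparison with integer time shifts of $\tilde w$ proves the first assertion. If $\kappa<0$ and $\phi$ is the corresponding eigenfunction, then $(p,\eps\phi)$ is a periodic upper solution for small $\eps$. This contradicts the first assertion.
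\end{proof}

Combining Theorem \ref{attr} with Lemma \ref{loc}(i) in the Appendix, we obtain a local version.
\begin{enumerate}
\item[(L)] Given $\delta,\eps>0$, there is $T$ such that for each $T'\ge T$ there is $R$ with this property: if $u(t_0,\cdot)\ge\delta$ in $B_R(x_0)$, then $|w-E_1|(t,x_0)\le\eps$ for $T\le t-t_0\le T'$.
\end{enumerate}

\section{Spreading speeds and traveling waves}
Fix a unit vector $e$. Put
\[
H(\mu)=\lambda_2(b_2,\mu e),\qquad G(\mu)=\lambda_2(b_2-a_{21}p,\mu e),
\]
and
\[
c_0=\inf_{\mu>0}\frac{\lambda_1(b_1-a_{12}q,-\mu e)}{\mu},\qquad
c_1=\inf_{\mu>0}\frac{\lambda_1(b_1,-\mu e)}{\mu},\qquad
c_2=-\inf_{\mu>0}\frac{H(\mu)}{\mu}.
\]
Thus $c_0$ is the speed given by linearization at $E_2$, and $-c_2$ is the spreading speed of the resident alone in the direction $-e$. In the notation of \cite{YZ}, $c_1=c^*_{1+}$ and $c_2=-c^*_{2-}$. The three infima are attained, so $c_0<c_1$. Let $\mu_1$ be a minimizer for $c_1$, and let $\mu_*$ be the least minimizer for $c_2$. Since $G<H$, $G(0)\le0$ and $G$ is convex,
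\begin{equation}\label{Gneg}
H(\mu_*)+c_2\mu_*=0,\qquad G(\nu)+c\nu<0\quad\text{for }0<\nu\le\mu_*,\ c\le c_2 .
\end{equation}

Define $c^*$ as the supremum of all $c$ such that every solution with $\liminf_{x\cdot e\to-\infty}u(0,x)>0$ satisfies $w-E_1\to0$ on $x\cdot e\le ct$. Since $v\le q$, Proposition \ref{KPP}(ii) and (L) give $c^*\ge c_0$. If $u(0,x)=0$ for large $x\cdot e$, then \eqref{id} gives
\begin{equation}\label{utail}
u(t,x)\le Ce^{-\mu_1(x\cdot e-c_1t)}.
\end{equation}
Hence $c_0\le c^*\le c_1$.

\begin{definition}
A front with speed $c$ is a solution of \eqref{LV}, defined for all $t\in\R$, such that $w-E_1\to0$ as $\xi\to-\infty$ and $w-E_2\to0$ as $\xi\to+\infty$. It is a periodic traveling wave if, in addition,
\begin{equation}\label{B}
w^\tau\preceq w\quad\text{for all }\tau=(m,k)\in\Z\times\Z^N\text{ with }\xi(\tau)=k\cdot e-cm\ge0 .
\end{equation}
\end{definition}
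To recover the usual profile, let $w_s$ be the $\preceq$-supremum of the totally ordered family $\{w^\tau:\xi(\tau)\ge s\}$, and put $\Phi(t,x,y)=w_{y-x\cdot e+ct}(t,x)$. Then $\Phi$ is periodic in $(t,x)$ and monotone in $y$, each $\Phi(t,x,\xi+s)$ solves \eqref{LV}, and $w=\Phi(t,x,\xi)$.

To construct waves, fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,-1]$ and $\chi=0$ on $[0,\infty)$. For $c\in\R$ and $0<\eps\le1$, consider the forced system
\begin{equation}\label{F}
\begin{aligned}
u_t&=L_1u+u(b_1-a_{11}u-a_{12}v)+\eps\chi(\xi)(\sigma-u)^+,\\
v_t&=L_2v+v(b_2-a_{21}u-a_{22}v).
\end{aligned}
\end{equation}
It preserves the order, has $E_1$ as a solution and $E_2$ as a lower solution, and satisfies (V). Its solutions are upper solutions of \eqref{LV}. Let $w_n=(u_n,v_n)$ solve \eqref{F} for $t>-n$, with $w_n=E_2$ for $t\le-n$.

If $\xi(\tau)\ge0$, then $w_n^\tau$ starts at time $-n-m$ and has a weaker forcing, so $w_n^\tau\preceq w_{n+m}$. Also, $w_n$ increases with $n$. Therefore the limit $\underline w=(\underline u,\underline v)=\lim w_n$ is an entire solution of \eqref{F} satisfying \eqref{B}, and
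\begin{equation}\label{M}
w_n^\tau\preceq w_n\qquad\text{if }m\le0\text{ and }\xi(\tau)\ge0 .
\end{equation}
Every point has a lattice translate in any given cell $Z=[t_1,t_1+1]\times(y+[0,1]^N)$. Thus \eqref{M} implies
\begin{equation}\label{cell}
\begin{aligned}
u_n&\ge\min_Zu_n&&\text{on }\{t\ge t_1,\ \xi\le\min_Z\xi\},\\
u_n&\le\max_Zu_n&&\text{on }\{t\le t_1+1,\ \xi\ge\max_Z\xi\}.
\end{aligned}
\end{equation}

Let $w$ be any entire solution of \eqref{LV} or \eqref{F} that satisfies \eqref{B}. Its translates are ordered by $\xi(\tau)$, so they converge locally uniformly to periodic functions $w_\pm$ as $\xi(\tau)\to\pm\infty$. We have $w_+\preceq w\preceq w_-$, and $w-w_\pm\to0$ as $\xi\to\pm\infty$. The limit $w_+$ solves \eqref{LV}, so it is $E_0$, $E_1$ or $E_2$. The limit $w_-$ is a periodic upper solution of \eqref{LV}. By Theorem \ref{attr}, it equals $E_1$ unless its first component vanishes identically. The forcing rules out this exception for $\underline w$, so $\underline w_-=E_1$.

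\begin{lemma}\label{dich}
If $c<c^*$, then $\underline w\equiv E_1$. If $c\ge c^*$, then $\underline w_+\in\{E_0,E_2\}$.
\end{lemma}
\begin{proof}
If $c<c^*$, comparison with the solution of \eqref{LV} starting from $\underline w(0,\cdot)$ gives $\underline w_+=E_1$, that is, $\underline w\equiv E_1$. Conversely, suppose $\underline w\equiv E_1$. We show that $c<c^*$.

Take a cell $Z$ with $t_1=0$ on which $\xi>0$, and then $n\ge1$ such that $u_n>\sigma$ on $Z$. Both inequalities persist when $c$ is replaced by a slightly larger number $c'$. For the rest of the proof, $\xi$ and $w_n$ refer to $c'$. Let $w_{n,R}$ solve \eqref{F} in $\{t>-n,\ \xi<R\}$ and equal $E_2$ elsewhere. As $R\to\infty$, it converges to $w_n$ locally uniformly. Fix $R$ such that $u_{n,R}>\sigma$ on $Z$. The comparison principle gives \eqref{M}, and hence \eqref{cell}, for $w_{n,R}$ as well. Thus
\[
u_{n,R}>\sigma\quad\text{on }\{t\ge0,\ \xi\le0\}.
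\]
The forcing therefore vanishes for $t\ge0$, and $w_{n,R}$ solves \eqref{LV} in $\{t>0,\ \xi<R\}$.

Now $w_{n,R}$ lies below the solution of \eqref{F} with $\chi\equiv1$ that starts from $E_2$ at time $-n$. That solution is periodic in $x$ and satisfies $u<p$ and $v>0$. Hence $E_1\ominus w_{n,R}\ge\delta$ at $t=0$ for some $\delta>0$.

Let $w$ be any solution of \eqref{LV} with $\liminf_{x\cdot e\to-\infty}u(0,x)>0$. By (L), at some integer time it is within $\delta$ of $E_1$ on a half-space $\{x\cdot e\le-S\}$. So there is $\tau$ with $w^\tau\succeq w_{n,R}$ at $t=0$. By comparison, $u^\tau>\sigma$ on $\{t\ge0,\ \xi\le0\}$. Using (L) again, we get $w-E_1\to0$ on $x\cdot e\le c''t$ for all $c''<c'$. Hence $c^*\ge c'>c$.
\end{proof}

The next lemma says that no empty region opens in a frame moving faster than $c_2$.

\begin{lemma}\label{nogap}
For each compact set $J\subset(c_2,\infty)$ there is $\delta>0$ such that $u_n+v_n\ge\delta$ on $\R\times\R^N$ for all $c\in J$, $0<\eps\le1$ and $n\ge1$.
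\end{lemma}
\begin{proof}
Let $c'=\min J$. Let $(0,z)$ solve \eqref{LV}, where $0\le z(0,\cdot)\le\sigma$, $z(0,x)=0$ for $x\cdot e\le0$, and $z(0,x)=\sigma$ for $x\cdot e\ge1$. Since $c'>c_2$, Proposition \ref{KPP}(ii) in the direction $-e$ gives an integer $T\ge1$ such that $z(T,x)\ge2\sigma$ for $x\cdot e\ge c'T-1$. Take $R$ and $\eta$ from Lemma \ref{loc}, with error $\sigma$. For each integer $m\ge-n$ and each $x_0$, we claim that
\begin{equation}\label{step}
\left.\begin{aligned}
&u_n\le\eta\ \text{ on }[m,m+T]\times B_R(x_0)\\
&v_n(m,x)\ge\sigma\ \text{ for }x\cdot e\ge x_0\cdot e-c'T
\end{aligned}\right\}
\quad\Longrightarrow\quad v_n(m+T,x_0)\ge\sigma .
\end{equation}
Indeed, choose $k\in\Z^N$ with $0\le k\cdot e-(x_0\cdot e-c'T)\le1$. Then $v_n(m,\cdot)\ge z(0,\cdot-k)$, and Lemma \ref{loc}(ii) gives $v_n(m+T,x_0)\ge z(T,x_0-k)-\sigma\ge\sigma$.

Suppose that the lemma fails. Then $(u_n+v_n)(t_j,x_j)\to0$ along a sequence on which $c$, $\eps$ and $n$ also depend on $j$. Since $v_n\ge\sigma e^{-C(t+n)^+}$, we have $t_j+n\to\infty$. By (V), both $u_n$ and $v_n$ tend to $0$ on $[t_j-S,t_j]\times B_S(x_j)$ for every $S$. Put $s_j=\xi(t_j,x_j)-|c|T$. The second line of \eqref{cell}, with $t_1=t_j-1$, shows that for large $j$
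\[
u_n\le\eta\quad\text{on }\{t\le t_j,\ \xi\ge s_j-R-|c|T\}.
\]
We have $v_n=q$ at $t=-n$, and $c\ge c'$. By induction, \eqref{step} gives $v_n\ge\sigma$ on $\{\xi\ge s_j\}$ at all times $-n+iT\le t_j$, $i=0,1,\dots$. The last of these times, $t_j'$, lies in $(t_j-T,t_j]$, so $\xi(t_j',x_j)\ge s_j$. Thus $v_n(t_j',x_j)\ge\sigma$, a contradiction.
\end{proof}

\begin{lemma}\label{exist}
If $c\ge c^*$, then \eqref{LV} has a periodic traveling wave with speed $c$, unless $c_1\le c\le c_2$.
\end{lemma}
\begin{proof}
By Lemma \ref{dich}, for each $\eps$ the function $\underline u(0,\cdot)$ takes the value $\sigma$. After a translation in $\Z^N$, it does so in $[0,1]^N$. Let $\eps\to0$ along a subsequence. We obtain an entire solution $w$ of \eqref{LV} that satisfies \eqref{B}, with $u(0,x_0)=\sigma$ for some $x_0$. Hence $w_-=E_1$ and $w_+\in\{E_0,E_2\}$.

Suppose $w_+=E_0$. Then $v\equiv0$, because $w\succeq w_+$. So $u$ solves the scalar equation, and Proposition \ref{KPP}(ii) gives $c\ge c_1$. Also $\inf(u+v)=0$, so Lemma \ref{nogap} gives $c\le c_2$.
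\end{proof}

\begin{lemma}\label{nonex}
The speed $c$ of any front satisfies $c\ge c^*$ and $c>c_2$.
\end{lemma}
\begin{proof}
The first inequality follows from the definition of $c^*$. Suppose $c\le c_2$. By \eqref{Gneg} and Lemma \ref{weight}(ii), we have $v\le Ce^{\theta\xi}$ for a small $\theta\in(0,\mu_*)$.

Next, $\delta:=\inf(a_{21}u+a_{22}v)$ is positive. Otherwise $w(t_j,x_j)\to0$ along a sequence on which $\xi$ is necessarily bounded, and (V) contradicts the limit of $w$ as $\xi\to-\infty$.

By \eqref{Gneg}, Lemma \ref{two} applies with $\mu=\mu_*$ and some $\gamma>0$. It shows that $v\to0$ as $t\to\infty$ on every strip $|\xi|\le S$. This contradicts the limit of $w$ as $\xi\to+\infty$.
\end{proof}

\begin{theorem}\label{waves}
Assume (H1)--(H3).
\begin{enumerate}
\item[(i)] If $c_1>c_2$, then $c_2<c^*<c_1$, and \eqref{LV} has a periodic traveling wave with speed $c$ if and only if $c\ge c^*$.
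\item[(ii)] If $c_1\le c_2$, then $c^*=c_1$, and \eqref{LV} has a periodic traveling wave with speed $c$ if and only if $c>c_2$.
\end{enumerate}
For the remaining values of $c$ there is no front at all.
\end{theorem}
\begin{proof}
If $c^*<c_1$, then Lemma \ref{exist} gives a wave with speed $c^*$, and Lemma \ref{nonex} gives $c_2<c^*<c_1$. In particular, $c^*=c_1$ whenever $c_1\le c_2$. In view of these two lemmas, it remains to prove that $c_1>c_2$ implies $c^*<c_1$.

Apply Lemma \ref{nogap} with $J=[(c_1+c_2)/2,c_1]$. There is $\delta>0$ such that $a_{11}u_n+a_{12}v_n\ge2\delta$ for all $c\in J$ and all $n$. Hence
\[
(\partial_t-L_1-b_1+2\delta)u_n\le\sigma\chi(\xi).
\]
Choose $c\in J$ with $0<(c_1-c)\mu_1\le\delta$. Let $\varphi=e^{-\mu_1\xi}\psi$, where $\psi$ is the eigenfunction of $\lambda_1(b_1,-\mu_1e)$. By \eqref{id}, $(\partial_t-L_1-b_1+2\delta)\varphi\ge\delta\varphi$. Since $\varphi\ge\min\psi$ on the support of $\chi(\xi)$, we get $u_n\le A\varphi$ with $A$ independent of $n$. Thus $\underline w\not\equiv E_1$, and Lemma \ref{dich} gives $c^*\le c<c_1$.
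\end{proof}

\begin{theorem}\label{spread}
Assume (H1)--(H3), and let $w$ be a solution of \eqref{LV} for $t\ge0$.
\begin{enumerate}
\item[(i)] If $\liminf_{x\cdot e\to-\infty}u(0,x)>0$, then $w-E_1\to0$ on $x\cdot e\le ct$ for all $c<c^*$.
\item[(ii)] If $w(0,x)=E_2(0,x)$ for large $x\cdot e$, then $u\to0$ on $x\cdot e\ge ct$ for all $c>c^*$, and $v-q\to0$ on $x\cdot e\ge ct$ for all $c>\max\{c^*,c_2\}$.
\end{enumerate}
In particular, $c^*$ is the single spreading speed of \eqref{LV} if $c_1\ge c_2$.
\end{theorem}
\begin{proof}
Part (i) is the definition of $c^*$. By Theorem \ref{waves} and \eqref{utail}, part (ii) follows once we show that $w-E_2\to0$ on $x\cdot e\ge c't$ for every $c'>\max\{c^*,c_2\}$. The data may equal $E_1$ on a half-space, so in general they lie below no wave.

Choose $c\in(\max\{c^*,c_2\},c')$ with $G'(0)+c\ne0$, and let $W$ be a periodic traveling wave with speed $c$. Take $\nu$ with small $|\nu|\le1$ and with sign opposite to that of $G'(0)+c$. Since $G(0)\le0$, Lemma \ref{weight} applies to $\nu$ and to $2\nu$. We have
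\begin{equation}\label{small}
E_1\ominus W=o(e^{\nu\xi})\quad\text{as }\xi\to-\infty .
\end{equation}
This is trivial if $\nu<0$, and follows from Lemma \ref{weight}(ii) for $2\nu$ if $\nu>0$.

After a translation, $W$ is within $\sigma$ of $E_2$ on $\{\xi\ge0\}$. Choose $k\in\Z^N$ with $\ell=k\cdot e>0$ so large that $W(t,x-k)$ is within $\sigma$ of $E_1$ on $\{\xi\le0\}$. Put $D=W(t,x-k)\ominus W(t,x)$. Then $D\ge0$ by \eqref{B}, and $D\ge\sigma$ on $\{\xi=0\}$. By \eqref{lin}, $(\partial_t-L_i+C)D_i\ge0$ for some $C>0$. For large $M\ge1$ the functions $e^{\pm M\xi}$ satisfy the opposite inequality. We apply the maximum principle in $\{\pm\xi>0,\ t>t_0\}$ and let $t_0\to-\infty$. Since $C>0$, the contribution of the initial time disappears, and
\begin{equation}\label{D}
D\ge\sigma e^{-M|\xi|}.
\end{equation}
Let $\omega(\xi)=\min\{e^{\nu\xi},e^{-M\xi}\}$, so that $\omega(\xi)=e^{\nu\xi}$ for $\xi\le0$.

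\smallskip
\noindent{\it Claim.} For every large integer $n$ there is $\rho>0$ with the following property. If a solution $w$ satisfies $w\ominus W\le\rho\,\omega(\xi)$ at time $t_0$, then $w\ominus W(\cdot,\cdot-k)\le\rho\,\omega(\xi-\ell)$ at time $t_0+n$.

\smallskip
Replacing $w(t_0,\cdot)$ by its $\preceq$-maximum with $W(t_0,\cdot)$, we may assume that $z=w\ominus W\ge0$. There is $R$, depending only on $W$ and $\nu$, such that $W$, and hence $w$, is within the distance $r$ of Lemma \ref{weight} from $E_1$ on $\{\xi\le-R\}$. Put $s=t-t_0$ and ${\bf1}=(1,1)$. For large $\Lambda$ and $A$, both
\[
e^{\Lambda s-M\xi}{\bf1}\qquad\text{and}\qquad e^{-\eta s+\nu\xi}\Psi+Ae^{\Lambda s+(\nu+1)\xi}{\bf1}
\]
are upper solutions of the linear system \eqref{lin} for $z$. Indeed, $e^{-\eta s+\nu\xi}\Psi$ is an upper solution on $\{\xi\le-R\}$. Elsewhere its error is at most $Ce^{\nu\xi}\le Ce^Re^{(\nu+1)\xi}$, which the last term absorbs. Therefore
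\begin{equation}\label{z}
z\le\rho e^{\Lambda s-M\xi},\qquad z\le C\rho\,(e^{-\eta s}+e^{\Lambda s+\xi})e^{\nu\xi},
\end{equation}
where $C$, $\Lambda$ and $\eta$ do not depend on $w$, $t_0$ or $\rho$.

Let $n$ satisfy $2Ce^{-\eta n}\le e^{-\ell}$. Choose $R_n>0$ with $2Ce^{\Lambda n-R_n}\le e^{-\ell}$, and put $\rho=\sigma e^{-\Lambda n-2MR_n}$. At $s=n$, \eqref{z} gives $z\le\rho\,\omega(\xi-\ell)$ for $\xi\le-R_n$. For $\xi\ge-R_n$, \eqref{z} and \eqref{D} give $z\le D$. Since $w\ominus W(\cdot,\cdot-k)=z-D$ and $D\ge0$, the claim follows.

Now fix $n$ so large that also $c+\ell/n<c'$. By periodicity, the claim holds for all translates of $W$ in $\Z^N$, with $\omega$ translated accordingly. Put
\[
W_j=W(t,x-k_0-jk),\qquad \xi_j=\xi-k_0\cdot e-j\ell .
\]
By \eqref{small} and the assumption in (ii), $w\ominus W_0\le\rho\,\omega(\xi_0)$ at $t=0$ if $k_0\cdot e$ is large. By induction, $w\ominus W_j\le\rho\,\omega(\xi_j)$ at $t=jn$. By \eqref{z}, $w\ominus W_j\le\rho e^{\Lambda n-M\xi_j}$ for $jn\le t\le(j+1)n$. On this time interval $\xi_j\to\infty$ uniformly on $x\cdot e\ge c't$ as $j\to\infty$. Since $w\succeq E_2$, we conclude that $w-E_2\to0$ there.
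\end{proof}

\begin{remark}\rm
Suppose that the coefficients do not depend on $t$. It is then enough to exclude positive steady states in (H3), because $\tilde w$ in Theorem \ref{attr} is monotone in $t$. Moreover, the construction gives \eqref{B} for all $\tau\in\R\times\Z^N$. For $c\ne0$, the profile $\Phi(y,x)=w((x\cdot e-y)/c,x)$ is continuous, periodic in $x$ and monotone in $y$. For $c=0$ and $N=1$, the wave is stationary, and linear interpolation between the values $\Phi(x+k,x)=w(x+k)$, $k\in\Z$, gives such a profile. These are waves in the sense of \cite{YZ}. Hence, under (H4), the minimal wave speed $\overline c_+$ of \cite[Theorem 3.1]{YZ} equals $c^*$, and \cite[Theorem 3.2]{YZ} holds without (H5).
\end{remark}

\section{Retreat speed of the resident}
We call a solution \emph{front-like} if its initial data satisfy the assumptions of both parts of Theorem \ref{spread}. Suppose that $c_1\le c_2$, so that $c^*=c_1$. Theorem \ref{spread} leaves $v$ undetermined in the region $c_1t<x\cdot e<c_2t$, which we now examine.

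By the convexity of $H$ and the choice of $\mu_*$, the function $s(\mu)=-H(\mu)/\mu$ increases strictly on $(0,\mu_*]$ from $-\infty$ to $c_2$. For $0\le\theta\le\mu_*$, put $\kappa_\theta=-G(\theta)-c_1\theta$. Then $\kappa_0=\kappa$, and $\kappa_\theta\ge0$ by \eqref{Gneg}. Define
\begin{equation}\label{chat}
\hat c(\theta)=\max_{0<\mu\le\mu_*}\min\Big\{s(\mu),\ c_1+\frac{\kappa_\theta}{\mu}\Big\}.
\end{equation}
There are two cases.
\begin{enumerate}
\item[(a)] If $\kappa_\theta\ge(c_2-c_1)\mu_*$, then $\hat c(\theta)=c_2$, and we put $\hat\mu=\mu_*$.
\item[(b)] Otherwise $\hat c(\theta)=s(\hat\mu)=c_1+\kappa_\theta/\hat\mu<c_2$ for a unique $\hat\mu\in(0,\mu_*)$.
\end{enumerate}
Since $G<H$, we have $s(\theta)<c_1+\kappa_\theta/\theta$ for $\theta>0$. So $\theta<\hat\mu$ in case (b), and $\hat c(\mu_*)=c_2$. In both cases,
\begin{equation}\label{both}
\theta\le\hat\mu,\qquad \hat c(\theta)=s(\hat\mu),\qquad \kappa_\theta\ge(\hat c(\theta)-c_1)\hat\mu .
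\end{equation}

\begin{theorem}\label{retreat}
Assume (H1)--(H3) and $c_1\le c_2$. Let $w$ be front-like and $0\le\theta\le\mu_*$.
\begin{enumerate}
\item[(i)] If $v(0,x)\le Ce^{\theta x\cdot e}$, then $v\to0$ on $x\cdot e\le ct$ for all $c<\hat c(\theta)$.
\item[(ii)] If $\hat c(\theta)=c_2$ or $\liminf_{x\cdot e\to-\infty}e^{-\theta x\cdot e}v(0,x)>0$, then $v-q\to0$ on $x\cdot e\ge ct$ for all $c>\hat c(\theta)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Write $\hat c=\hat c(\theta)$.

(i) Let $c'<\hat c$. Choose $c<c_1$ so close to $c_1$ that there is $\gamma$ with
\[
\hat\mu(c'-c)<\gamma<\hat\mu(\hat c-c_1).
\]
By \eqref{both},
\[
\gamma<\kappa_\theta+(c_1-c)\theta=-G(\theta)-c\theta,\qquad \gamma<\hat\mu(\hat c-c)=-H(\hat\mu)-c\hat\mu .
\]
Since $c<c^*$, we have $w-E_1\to0$ on $\{\xi\le0\}$. Lemma \ref{two}, with $\delta=0$ and $\mu=\hat\mu$, gives $v\le Ce^{-\gamma t+\hat\mu\xi}$ for $\xi\ge0$. Hence $v\to0$ on $0\le\xi\le(c'-c)t$ as well.

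(ii) Case (a) is covered by Theorem \ref{spread}. In case (b), let $c'\in(\hat c,c_2)$. Since $\kappa_\theta<\hat\mu(c'-c_1)$, we can choose $c\in(c_1,c')$ and $\gamma$ such that
\[
\kappa_\theta<\gamma<\hat\mu(c'-c).
\]
We first bound $v$ from below along a hyperplane moving at speed $c$. We have
\[
\eta:=G(\theta)+c\theta+\gamma>0,\qquad G(\mu_*)+c\mu_*+\gamma<-(c_2-c)\mu_*+\gamma<0 .
\]
Let $\psi$ and $\psi_*$ be the eigenfunctions of $G(\theta)$ and $G(\mu_*)$, and put
\[
\varphi=\rho e^{-\gamma t}\big(e^{\theta\xi}\psi-Ae^{\mu_*\xi}\psi_*\big).
\]
By \eqref{id}, $(\partial_t-L_2-b_2+a_{21}p)\varphi\le-\eta\varphi$. Take $A$ so large that $\varphi(0,\cdot)\le0$ outside a half-space on which $e^{-\theta x\cdot e}v(0,x)$ is bounded away from zero. Since $\theta<\mu_*$, we have $\varphi\le C\rho$. For small $\rho$, therefore, $a_{22}\varphi\le\eta$ and $\varphi(0,\cdot)\le v(0,\cdot)$. As $u\le p$, the function $\varphi^+$ is a subsolution of the scalar equation for $v$. Thus $v\ge\varphi$, and there are $R,\delta>0$ such that
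\begin{equation}\label{edge}
v\ge\delta e^{-\gamma t}\quad\text{on }\{\xi=-R,\ t\ge0\}.
\end{equation}

Next, let $\xi'=x\cdot e-c't$, and note that $\eta':=H(\hat\mu)+c'\hat\mu>0>H(\mu_*)+c'\mu_*$. Let $\phi$ and $\phi_*$ be the eigenfunctions of $H(\hat\mu)$ and $H(\mu_*)$. For $y\ge0$, put
\[
\varphi_y=\rho'\big(e^{\hat\mu(\xi'-y)}\phi-e^{\mu_*(\xi'-y)}\phi_*\big).
\]
Then $(\partial_t-L_2-b_2)\varphi_y\le-\eta'\varphi_y$, and $\varphi_y\le C\rho'$ with $C$ independent of $y$. By \eqref{utail}, there is $t_0>0$ such that $a_{21}u\le\eta'/2$ in $\Omega=\{t>t_0,\ \xi>-R\}$. So $\varphi_y^+$ is a subsolution of the equation for $v$ in $\Omega$ if $\rho'$ is small.

On $\{\xi=-R\}$ we have $\varphi_y\le C\rho'e^{-\hat\mu(c'-c)t}\le C\rho'e^{-\gamma t}$. At time $t_0$, the function $v$ is bounded away from zero on $\{\xi\ge-R\}$, by the strong maximum principle, periodicity, and the fact that $v(0,x)=q(0,x)$ for large $x\cdot e$. Using \eqref{edge} and decreasing $\rho'$, we get $v\ge\varphi_y$ in $\Omega$ for all $y\ge0$.

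Fix $y_0<0$ with $e^{\hat\mu y_0}\min\phi>e^{\mu_*y_0}\max\phi_*$. At a point of $\Omega$ with $\xi'\ge y_0$, take $y=\xi'-y_0$. This shows that $v\ge\delta'>0$ on $\Omega\cap\{\xi'\ge y_0\}$. Now let $c''>c'$. Any limit of lattice translates of $w$ along points with $t\to\infty$ and $x\cdot e\ge c''t$ is an entire solution with $u=0$ and $v\ge\delta'$. By Proposition \ref{KPP}(i), it equals $E_2$. Since $c'$ and $c''$ can be arbitrarily close to $\hat c$, (ii) follows.
\end{proof}

Thus both species die out between the speeds $c_1$ and $\hat c(\theta)$. Data with $\inf v(0,\cdot)>0$, which include the front-like data of \cite[Theorem 3.2(i)]{YZ}, correspond to $\theta=0$. If $v(0,\cdot)$ vanishes on a half-space, the retreat speed is $c_2$. Since $\hat c$ is continuous, every speed in $[\hat c(0),c_2]$ occurs. By \eqref{chat}, $\hat c(0)=c_1$ exactly when $c_1=c_2$ or $\kappa=0$. Together with section 3 and the inequality $c_0<c_1$, this gives the following criteria.

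\begin{corollary}\label{cor}
Assume (H1)--(H3).
\begin{enumerate}
\item[(i)] The following are equivalent: $c_1>c_2$; $c^*<c_1$; there is a wave with speed $c^*$; there is a slowest wave.
\item[(ii)] The invader advances and the resident retreats at the same speed for all front-like solutions if and only if $c_1\ge c_2$.
\item[(iii)] This is so for all front-like solutions with $\inf v(0,\cdot)>0$ if and only if $c_1\ge c_2$ or $\kappa=0$.
\item[(iv)] If $c_0\le c_2$, then $c^*>c_0$, that is, the spreading speed is not linearly determinate.
\end{enumerate}
\end{corollary}

\section{Spreading of a localized invader}
We now let the direction vary, and define the compact convex sets
\[
\mathcal W=\bigcap_{|e|=1}\{y:\ y\cdot e\le c^*(e)\},\qquad
\mathcal W'=\bigcap_{|e|=1}\{y:\ y\cdot e\le\max\{c^*(e),c_2(e)\}\}.
\]
They coincide if $c_1(e)\ge c_2(e)$ for all $e$. The next result is a Freidlin-G\"artner formula for the invader that needs no such condition. The passage from planar to localized data follows the ideas of \cite{W82,W02}; see also \cite{Rossi}.

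\begin{theorem}
Assume (H1)--(H3). Let $w$ be a solution with $u(0,\cdot)\not\equiv0$ and $w(0,\cdot)=E_2(0,\cdot)$ outside a compact set. Then $\mathcal W$ has nonempty interior, and the following hold.
\begin{enumerate}
\item[(i)] $w-E_1\to0$ on $tK_0$ for every compact set $K_0\subset{\rm int}\,\mathcal W$.
\item[(ii)] $u\to0$ outside $t\,\mathcal U$ for every open set $\mathcal U\supset\mathcal W$, and $v-q\to0$ outside $t\,\mathcal U'$ for every open set $\mathcal U'\supset\mathcal W'$.
\end{enumerate}
\end{theorem}
\begin{proof}
By compactness, finitely many half-spaces $\{y\cdot e\le c\}$ with $c>c^*(e)$ have their intersection in $\mathcal U$, and similarly for $\mathcal U'$. So (ii) follows from Theorem \ref{spread}(ii).

Let $K$ be a compact convex set whose support function satisfies $h_K(e)<c^*(e)$ for all $e$.

\smallskip
\noindent{\it Claim.} There are an integer $n\ge1$ and $\rho>0$ such that, for any solution and any integer $m$, if $u(m,\cdot)\ge\sigma$ on $\overline B_\rho(y_1)$, then $u(m+jn,\cdot)\ge\sigma$ on $\overline B_\rho(y_1)+jnK$ for all $j\ge0$.

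\smallskip
Let $P(e,n)$ be the following statement: for all solutions, all integers $m$ and all $x_0$, if $u(m,x)\ge\sigma$ for $(x-x_0)\cdot e\le-nh_K(e)-1$, then $u(m+n,x_0)\ge2\sigma$. By iteration, $P(e,n)$ implies $P(e,jn)$ for all $j\ge1$.

Fix $e_0$. Apply Theorem \ref{spread}(i) to one front-like datum with $u\le\sigma$ and $v=q$, and compare with its lattice translates. We find $n$ such that $u(m+n,x_0)\ge3\sigma$ whenever $u(m,x)\ge\sigma$ for $(x-x_0)\cdot e_0\le-nh_K(e_0)-2$. By Lemma \ref{loc}(i), we still get $u(m+n,x_0)\ge2\sigma$ if this assumption holds only within a fixed large distance of $x_0$. Hence $P(e,n)$ holds for all $e$ near $e_0$. Covering the sphere by finitely many such neighborhoods and taking a common multiple, we obtain one $n$ that works for all $e$. Lemma \ref{loc}(i) then gives $R$ such that $u(m+n,x_0)\ge\sigma$ as soon as, for some $e$,
\begin{equation}\label{cap}
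u(m,x)\ge\sigma\quad\text{for }|x-x_0|\le R,\ (x-x_0)\cdot e\le-nh_K(e)-1 .
\end{equation}

Put $R'=R+n\max_{y\in K}|y|$ and $\rho=\max\{R',R'^2/2\}$. Let $x_0\in\overline B_\rho(y_1)+(j+1)nK$. By projection onto $(j+1)nK$, we can write $x_0=y_1+(j+1)ny+re$, where $y\in K$, $0\le r\le\rho$, and $y\cdot e=h_K(e)$ if $r>0$. For $x$ as in \eqref{cap}, the vector $x'=x-x_0+ny$ satisfies $|x'|\le R'$ and $r\,x'\cdot e\le-r$. Therefore
\[
|x-y_1-jny|^2=|re+x'|^2\le r^2-2r+R'^2\le\rho^2 .
\]
So $x\in\overline B_\rho(y_1)+jnK$, and the claim follows by induction on $j$.

It remains to produce the initial ball. Let $\lambda(\zeta)=\lambda_1(b_1-a_{12}q,\zeta)$ and $y_0=-\nabla\lambda(0)$. By convexity, $\lambda(-\mu e)\ge\lambda(0)+\mu y_0\cdot e$. By (H2) and superlinearity, there is $r_0>0$ with $c_0(e)>y_0\cdot e+r_0$ for all $e$. In particular, $B_{r_0}(y_0)\subset\mathcal W$. The proof of the claim applies equally to
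\[
z_t=L_1z+z(b_1-a_{12}q-a_{11}z),
\]
with $K=\overline B_{r_0}(y_0)$, a smaller threshold $\sigma_0>0$, and Proposition \ref{KPP}(ii) in place of Theorem \ref{spread}(i). So some solution $z$, compactly supported at $t=1$, satisfies $z\ge\sigma_0$ on arbitrarily large balls at later times. For this equation $u$ is a supersolution with $u(1,\cdot)>0$, and $\eps z$ is a subsolution for $\eps\le1$. Hence $u\ge\eps z$ for some $\eps>0$. By (L), $u\ge\sigma$ on arbitrarily large balls at suitable integer times.

Finally, choose a compact convex set $K\subset{\rm int}\,\mathcal W$ that contains $K_0$ in its interior. The claim and (L) give (i).
\end{proof}

When $\mathcal W\ne\mathcal W'$, we do not determine the limit of $v$ between these two sets.

\section{An application}
Consider the classical model on the line, with a drift acting on the resident:
\begin{equation}\label{ex}
\begin{aligned}
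u_t&=d_1u_{xx}+r_1u(1-u-a_1v),\\
v_t&=d_2v_{xx}-gv_x+r_2v(1-a_2u-v).
\end{aligned}
\end{equation}
Here $d_i,r_i>0$, $0<a_1<1\le a_2$ and $g\in\R$. Any two constant drifts reduce to this case in a moving frame. Hypotheses (H1) and (H2) are immediate. Hypothesis (H3) follows by comparison with the kinetic system, whose positive solutions tend to $(1,0)$.

For $e=1$ we have $H(\mu)=d_2\mu^2-g\mu+r_2$ and $G=H-a_2r_2$. With $\beta=\sqrt{d_2r_2}$, this gives
\[
c_0=2\sqrt{d_1r_1(1-a_1)},\quad c_1=2\sqrt{d_1r_1},\quad c_2=g-2\beta,\quad \mu_*=\sqrt{r_2/d_2},\quad \kappa=r_2(a_2-1).
\]
Put $\Delta=g-c_1$. Condition (H5) of \cite{YZ} is $\Delta\le0$, and (H4) is $\Delta<2\beta$. In case (b) of section 4 with $\theta=0$, the number $\hat\mu$ is the smaller root of $d_2\mu^2-\Delta\mu+a_2r_2=0$. We thus obtain the following result.

\begin{theorem}
The following statements hold for \eqref{ex}.
\begin{enumerate}
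\item[(i)] If $\Delta<2\beta$, there is a single spreading speed $c^*\in(g-2\beta,c_1)$, and it is the minimal wave speed.
\item[(ii)] If $\Delta\ge2\beta$, the invader spreads at speed $c_1$, and waves exist exactly for $c>g-2\beta$. For front-like solutions with $\inf v(0,\cdot)>0$, the resident retreats at speed
\[
\hat c(0)=\begin{cases}
g-2\beta,&\Delta\le(1+a_2)\beta,\\[2pt]
c_1+\dfrac{a_2-1}{2a_2}\Big(\Delta+\sqrt{\Delta^2-4a_2\beta^2}\Big),&\Delta>(1+a_2)\beta .
\end{cases}
\]
\item[(iii)] If $g\ge c_0+2\beta$, then $c^*>c_0$ for every $a_2\ge1$.
\end{enumerate}
\end{theorem}

For instance, let $d_i=r_i=1$, $a_1=1/2$, $a_2=2$ and $g=13/2$. The invader advances at speed $2$, a resident that is initially bounded away from zero retreats at speed $4$, and waves exist exactly for $c>9/2$. So (H1)--(H3) alone do not force any two of these three speeds to agree.

\section{Appendix}
Here we prove the comparison lemmas used above. For two solutions $w=(u,v)$ and $w'=(u',v')$ of \eqref{LV}, the difference $z=w\ominus w'$ solves
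\begin{equation}\label{lin}
\begin{aligned}
\partial_tz_1&=L_1z_1+\big(b_1-a_{11}(u+u')-a_{12}v\big)z_1+a_{12}u'z_2,\\
\partial_tz_2&=L_2z_2+\big(b_2-a_{21}u'-a_{22}(v+v')\big)z_2+a_{21}vz_1 .
\end{aligned}
\end{equation}
This linear system is cooperative, and its coefficients are bounded independently of $w$ and $w'$. Upper solutions of \eqref{lin} refer to the componentwise order.

\begin{lemma}\label{loc}
Given $T,\eps>0$, there are $R,\eta>0$ such that the following hold for all solutions $w,w'$, all $(t_0,x_0)$ and all $t\in[t_0,t_0+T]$.
\begin{enumerate}
\item[(i)] If $w(t_0,\cdot)\preceq w'(t_0,\cdot)$ in $B_R(x_0)$, then $(w\ominus w')(t,x_0)\le\eps$.
\item[(ii)] If $v(t_0,\cdot)\ge v'(t_0,\cdot)$ in $B_R(x_0)$ and $u\le\eta$ in $[t_0,t_0+T]\times B_R(x_0)$, then $v(t,x_0)\ge v'(t,x_0)-\eps$. Here $w$ may also be a solution of \eqref{F}.
\end{enumerate}
\end{lemma}
\begin{proof}
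Let $\varphi=Ce^{\Lambda(t-t_0)}\big(\eta+R^{-2}(1+|x-x_0|^2)\big)$, with $C$ and $\Lambda$ large and depending only on the coefficients. Then $(\varphi,\varphi)$ is an upper solution of \eqref{lin}. If $z_1\le\eta$, then $\varphi$ is also an upper solution of the second equation alone. It dominates the relevant components of $z$ on the parabolic boundary of the cylinder. Now choose $R$ and $\eta$ so that $\varphi(t_0+T,x_0)\le\eps$.
\end{proof}

Since $\lambda_1(b_1-2a_{11}p,0)<\lambda_1(b_1-a_{11}p,0)=0$, the second assumption of the next lemma holds whenever $|\nu|$ is small.

\begin{lemma}\label{weight}
Suppose that $G(\nu)+c\nu<0$ and $\lambda_1(b_1-2a_{11}p,\nu e)+c\nu<0$.
\begin{enumerate}
\item[(i)] There are $\eta,r>0$ and a periodic pair $\Psi$ with positive components such that $e^{-\eta t+\nu\xi}\Psi$ is an upper solution of \eqref{lin} wherever $w$ and $w'$ are within $r$ of $E_1$.
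\item[(ii)] If $\nu>0$, then every front $w$ with speed $c$ satisfies $E_1\ominus w\le Ce^{\nu\xi}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let both numbers in the assumption be at most $-3\eta<0$, and let $\psi_1$ and $\psi_2$ be the eigenfunctions of $\lambda_1(b_1-2a_{11}p,\nu e)$ and $G(\nu)$. Put $\Psi=(A\psi_1,\psi_2)$, with $A$ so large that $a_{12}p\psi_2\le\eta A\psi_1$. For $w=w'=E_1$, \eqref{id} shows that $e^{-\eta t+\nu\xi}\Psi$ is an upper solution with a margin of $\eta$ times itself. This margin absorbs a small change in the coefficients.

(ii) Consider the solution with initial value $(\sigma,\sigma)$. It is periodic in $x$, satisfies $u<p$ and $v>0$, and tends to $E_1$. So an integer time shift $\tilde w$ of it is within $r$ of $E_1$ for all $t\ge0$, and $E_1\ominus\tilde w\ge\delta$ at $t=0$ for some $\delta\in(0,r]$. Choose $R$ such that $w$ is within $\delta$ of $E_1$ on $\{\xi\le-R\}$.

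For an integer $m$, consider $z=\tilde w(t-m,x)\ominus w(t,x)$ in $\{t>m,\ \xi<-R\}$. We have $z\le0$ at $t=m$, and $z\le Ce^{\nu\xi}\Psi$ on $\{\xi=-R\}$ with $C$ independent of $m$. By (i), $e^{\nu\xi}\Psi$ is an upper solution in this region, so $z\le Ce^{\nu\xi}\Psi$ there. Letting $m\to-\infty$ proves the estimate for $\xi\le-R$. For $\xi\ge-R$ it is trivial.
\end{proof}

\begin{lemma}\label{two}
Let $\theta\le\mu$, $\delta\ge0$ and
\[
\gamma<\min\{-G(\theta)-c\theta,\ \delta-H(\mu)-c\mu\}.
\]
Let $w$ be a solution such that $a_{21}u+a_{22}v\ge\delta$, $v(0,x)\le Ce^{\theta x\cdot e}$, and $u-p\to0$ as $(t,\xi)\to(\infty,-\infty)$. Then
\[
v\le C'e^{-\gamma t}(e^{\theta\xi}+e^{\mu\xi})\quad\text{for }t\ge0 .
\]
\end{lemma}
\begin{proof}
Let $\mathcal P=\partial_t-L_2-b_2+a_{21}u+a_{22}v$, so that $\mathcal Pv=0$. Put $\varphi_1=e^{-\gamma t+\theta\xi}\psi$ and $\varphi_2=e^{-\gamma t+\mu\xi}\phi$, where $\psi$ and $\phi$ are the eigenfunctions of $G(\theta)$ and $H(\mu)$. By \eqref{id}, there is $\eta>0$ such that
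\[
\mathcal P\varphi_1\ge\big(\eta-a_{21}(p-u)\big)\varphi_1,\qquad \mathcal P\varphi_2\ge\eta\varphi_2 .
\]
Choose $R>0$ such that $a_{21}(p-u)\le\eta$ on $\{t\ge R,\ \xi\le-R\}$. On $\{\xi\ge-R\}$ we have $\varphi_1\le C\varphi_2$. Hence $\mathcal P(\varphi_1+A\varphi_2)\ge0$ for $t\ge R$ if $A$ is large. For $0\le t\le R$, comparison with a multiple of $e^{\Lambda t+\theta\xi}$, with $\Lambda$ large, gives $v\le C\varphi_1$. The maximum principle now gives $v\le C(\varphi_1+A\varphi_2)$ for all $t\ge0$.
\end{proof}

\end{document}
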